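\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\un}{un}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Spch}{\Spc^{\mathrm h}}
\newcommand{\Loc}{\operatorname{Loc}^{\otimes}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\mc}{\mathcal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
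\theoremstyle{remark}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}

\title{\'Etale ascent in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the telescope conjecture ascends along every finite separable extension of finite degree, with no hypothesis on the Balmer spectrum. We also prove that the nerves of steel condition does not ascend, already for Galois extensions of degree two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mc T$ be a rigidly-compactly generated tensor triangulated category, or `big' tt-category. Its Balmer spectrum $\Spc(\mc T^c)$ classifies the thick ideals of compact objects \cite{Bal05}. Two well-known statements say that this space controls a good deal more. The \emph{telescope conjecture} asserts that every smashing ideal of $\mc T$ is generated by compact objects. The \emph{nerves of steel condition}, or steel condition, asserts that the canonical surjection
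\[
\pi_{\mc T}\colon \Spch(\mc T^c)\to\Spc(\mc T^c)
\]
from the homological spectrum \cite{Bal20a} is bijective, so that each point has a unique homological residue field.

Both statements hold when $\mc T$ is stratified and has Noetherian spectrum \cite{BHS23a,BHS23b}, but neither holds in general. The telescope conjecture fails for some commutative rings \cite{Kel94} and for spectra \cite{BHLS23}. The steel condition was recently shown to fail by Barthel--Hyslop--Ramzi \cite{BHR26}, and Coulembier \cite{Cou26} has given a second example. They are therefore properties of $\mc T$, and one wants to know along which functors they are transported.

The two basic kinds of functors are finite localisations, which play the role of open immersions, and finite separable extensions $\mc T\to\mc S$, which play the role of finite \'etale morphisms \cite{Bal11,San22}. Examples of the latter are restriction to a subgroup of finite index and Galois extensions of ring spectra. Both properties are local for the Zariski topology; for the telescope conjecture this is a theorem of Balmer--Favi \cite{BF11}. There are also general \emph{descent} theorems, which pass from $\mc S$ to $\mc T$; see \cite{BHSZ24} for the steel condition and \cite[Section~4.4]{Lia26} for the telescope conjecture. To know whether the properties are \'etale local one also needs \emph{ascent}, from $\mc T$ to $\mc S$. To our knowledge, this had not been decided for general tt-categories in either case. We settle both questions, and the answers differ.

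\begin{theorem*}[Theorem~\ref{thm:telescope}]
Let $\mc T\to\mc S$ be a finite separable extension of finite degree. If the telescope conjecture holds for $\mc T$, then it holds for $\mc S$. If the extension is conservative, the converse holds as well.
\end{theorem*}

There is no stratification or Noetherian hypothesis here. The proof has a simple geometric outline. Picture a smashing ideal of $\mc S$ as a closed subset $Z$ of a finite cover. The locus of the base over which $Z$ has at least $j$ points is again a smashing ideal, and over the locus where it has exactly $j$ points, $Z$ is both open and closed. This allows us to split compact generators off the compact objects that come from the base.

\begin{theorem*}[Theorem~\ref{thm:steel}]
For every finite group $G$ there is a $G$-Galois extension $\mc T\to\mc S$ of $\mathbb Q$-linear `big' tt-categories such that each of $\Spch(\mc T^c)$, $\Spc(\mc T^c)$ and $\Spc(\mc S^c)$ is a single point, while $\Spch(\mc S^c)$ has exactly $|G|$ points. In particular, if $G\neq1$, then $\mc T$ satisfies the steel condition and $\mc S$ does not.
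\end{theorem*}

This failure is as large as the degree permits (Proposition~\ref{prop:bound}). For cyclic $G$, the category $\mc T^c$ consists of filtered objects equipped with an isomorphism between the underlying object and the associated graded, a structure reminiscent of the $F$-zips of \cite{MW04}. Geometrically, we glue the generic point of a discrete valuation ring to its closed point. The resulting point carries a loop, and $\mc S$ is a finite cover of that loop.

The coefficients of the filtered objects come from two known ideas. One is the calculus of integration with respect to Euler characteristic \cite{Vir88,Sch91}, which also underlies the Delannoy category \cite{HSS24}. The other is to adjoin retractions until only one homological prime is left. This is an elementary form of the Nullstellensatzian construction in \cite{BHR26}, and its basic step goes back to Deligne \cite{Del90}. We give the proofs that we need, and do not use the earlier counterexamples.

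In Section~\ref{sec:sep} we recall separable extensions and their degree. Section~\ref{sec:tel} proves ascent of the telescope conjecture. In Section~\ref{sec:hom} we collect some tools for computing homological spectra and construct the coefficient category. Section~\ref{sec:glue} contains the gluing construction and the counterexample.

\section*{Conventions}

A \emph{2-ring} is an essentially small, idempotent complete, stable symmetric monoidal $\infty$-category with biexact tensor product, in which every object is dualisable. A \emph{`big' tt-category} is one of the form $\mc T=\Ind(\mc K)$ for a 2-ring $\mc K=\mc T^c$. Tensor functors are exact and symmetric monoidal, and those between `big' tt-categories preserve coproducts. Rings are commutative algebra objects. We write $\Hom$ for morphisms in the homotopy category, where equalities of morphisms are also understood. A morphism $f$ is \emph{nilpotent} if $f^{\otimes n}=0$ for some $n\ge1$.

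The localising $\otimes$-ideal generated by a class of objects $X$ is denoted by $\Loc(X)$, and the one generated by two ideals $\mc L$ and $\mc L'$ by $\mc L\vee\mc L'$.

\section{Separable extensions}\label{sec:sep}

\begin{recollection}\label{rec:sep}
A ring $A$ in a `big' tt-category $\mc T$ is \emph{separable} if the multiplication $A\otimes A\to A$ is the projection onto a direct factor of the ring $A\otimes A$. We write $\sigma\in\Hom(\unit,A\otimes A)$ for the corresponding idempotent. For $A$-modules $M$ and $N$ we then have
\begin{equation}\label{eq:sigma}
\sigma(M\otimes N)\cong M\otimes_AN,
\end{equation}
and the two $A$-actions on this summand agree. Separable rings are stable under tensor products, direct factors and tensor functors.

A \emph{finite separable extension} is an extension-of-scalars functor
\[
F\colon\mc T\to\mc S=\Mod_A(\mc T)
\]
with $A$ compact and separable. The objects $Fc$, for $c\in\mc T^c$, are compact generators of $\mc S$. The forgetful functor $U$ is conservative, preserves coproducts and compact objects, and satisfies $U(M\otimes Ft)\cong UM\otimes t$. By \eqref{eq:sigma}, every module $M$ is a direct summand of $FUM$. Hence $M$ is compact if and only if $UM$ is. Finally, $A$ is isomorphic to its dual as an $A$-module, so $U$ is left adjoint to $F$ as well as right adjoint. See \cite{Bal11,San22}.
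\end{recollection}

\begin{recollection}\label{rec:degree}
Let $\sigma_{ab}$ be the idempotent of $A^{\otimes j}$ given by $\sigma$ in the factors $a$ and $b$, and put
\[
\epsilon_j=\prod_{a<b}(1-\sigma_{ab}),\qquad A^{[j]}=\epsilon_jA^{\otimes j}.
\]
Thus $A^{[0]}=\unit$ and $A^{[1]}=A$, and $A^{[j]}$ parametrises $j$-tuples of distinct points in a fibre. These rings form the splitting tower of \cite{Bal14}. The \emph{degree} of $A$, or of $F$, is the supremum of the $j$ with $A^{[j]}\ne0$.

For a finite group $G$, we call $F$ a \emph{$G$-Galois extension} if it is conservative and $G$ acts on $A$ in such a way that the canonical map $A\otimes A\to\prod_GA$ is an isomorphism. In that case $A\otimes A^{[j]}$ is a product of copies of $A$ indexed by the $j$-tuples of distinct elements of $G$. So the degree is $|G|$ if $\mc T\neq0$.
\end{recollection}

\section{Ascent of the telescope conjecture}\label{sec:tel}

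\begin{recollection}\label{rec:smash}
We use the following facts from \cite{BF11}. A localising $\otimes$-ideal $\mc L\subseteq\mc T$ is \emph{smashing} if its inclusion has a right adjoint and $\mc L^\perp$ is closed under coproducts. Equivalently, there is a triangle
\[
e\to\unit\to f\to\Sigma e\qquad\text{with}\quad e\otimes f=0
\]
such that $\mc L=\Loc(e)=\ker(f\otimes-)$. In this case $\mc L^\perp=\ker(e\otimes-)$, and $e$ is called the \emph{left idempotent} of $\mc L$. Left idempotents are preserved by tensor functors. If $\mc L$ and $\mc L'$ are smashing, then so are
\[
\mc L\cap\mc L'=\Loc(e\otimes e')\qquad\text{and}\qquad \mc L\vee\mc L'=\ker(f\otimes f'\otimes-).
\]

We call a localising $\otimes$-ideal \emph{finite} if it is generated by objects of $\mc T^c$. Finite ideals are smashing, and the \emph{telescope conjecture} holds for $\mc T$ if every smashing ideal is finite. If $\mc L$ is finite, then $\mc T\to\mc T/\mc L$ preserves compact objects. Moreover, for every compact $x\in\mc T/\mc L$, the object $x\oplus\Sigma x$ is the image of a compact object of $\mc T$ \cite{Nee92}.
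\end{recollection}

The first lemma says that a finite separable extension is a closed map for smashing ideals.

\begin{lemma}\label{lem:push}
Let $F\colon\mc T\to\mc S$ be a finite separable extension and let $e$ be a left idempotent of $\mc S$. Then $\Loc(Ue)$ is a smashing ideal of $\mc T$. It is finite if $\Loc(e)$ is finite.
\end{lemma}

\begin{proof}
As a localising subcategory, $\Loc(Ue)$ is generated by the objects $Ue\otimes c\cong U(e\otimes Fc)$ with $c\in\mc T^c$. These form a set up to isomorphism, so the inclusion has a right adjoint. The objects $e\otimes Fc$ generate $\Loc(e)$ as a localising subcategory, and $U$ is left adjoint to $F$. Therefore
\[
t\in\Loc(Ue)^\perp\iff Ft\in\Loc(e)^\perp\iff e\otimes Ft=0.
\]
This condition is stable under coproducts, so $\Loc(Ue)$ is smashing. The same description of generators shows that $\Loc(Ue)$ is the localising subcategory generated by $U(\Loc(e))$. The last assertion follows because $U$ preserves coproducts and compact objects.
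\end{proof}

\begin{lemma}\label{lem:MV}
Let $\mc L$ and $\mc L'$ be smashing ideals of a `big' tt-category $\mc S$. If $\mc L\cap\mc L'$ and $\mc L\vee\mc L'$ are finite, then $\mc L$ is finite.
\end{lemma}

\begin{proof}
Let $\mc L^{\mathrm{fin}}\subseteq\mc L$ be the ideal generated by $\mc L\cap\mc S^c$. It contains $\mc L\cap\mc L'$ by hypothesis. Denote images in $\mc S/(\mc L\cap\mc L')$ by a bar. Since $\bar e\otimes\bar e'=0$, the map $\bar e\oplus\bar e'\to\unit$ has cone $\bar f\otimes\bar f'$.

Take a compact object $c\in\mc L\vee\mc L'$. Then $c\otimes f\otimes f'=0$, so
\[
\bar c\cong(\bar c\otimes\bar e)\oplus(\bar c\otimes\bar e').
\]
Hence $\bar c\otimes\bar e$ is compact, and there is $b\in\mc S^c$ with $\bar b\cong(\bar c\otimes\bar e)\oplus\Sigma(\bar c\otimes\bar e)$. Now $\bar b\otimes\bar f=0$, so $b\otimes f\in\mc L$. It follows that $b\otimes f\cong b\otimes f\otimes f=0$, and so $b\in\mc L^{\mathrm{fin}}$. Modulo $\mc L\cap\mc L'\subseteq\mc L^{\mathrm{fin}}$, the object $c\otimes e$ is a summand of $b$. Thus $c\otimes e\in\mc L^{\mathrm{fin}}$.

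These objects $c$ generate $\mc L\vee\mc L'$, which contains $e$. We conclude that $e\cong e\otimes e$ lies in $\mc L^{\mathrm{fin}}$.
\end{proof}

\begin{construction}\label{con:M}
Let $F\colon\mc T\to\mc S=\Mod_A(\mc T)$ be a finite separable extension. Let $\mc L\subseteq\mc S$ be a smashing ideal with left idempotent $e$, and put $E=Ue$. The $A^{\otimes j}$-module $E^{\otimes j}$ is the tensor product of the extensions of $e$ along the $j$ inclusions $A\to A^{\otimes j}$, so it is a left idempotent. Consequently
\[
E^{[j]}=\epsilon_jE^{\otimes j}
\]
is a left idempotent of $\Mod_{A^{[j]}}(\mc T)$. By Lemma~\ref{lem:push},
\[
\mc M_j(\mc L)=\Loc(E^{[j]})\subseteq\mc T
\]
is a smashing ideal. We have $\mc M_0(\mc L)=\mc T$. Also $\mc M_{j+1}(\mc L)\subseteq\mc M_j(\mc L)$, because $E^{[j+1]}$ is a summand of $E\otimes E^{[j]}$.
\end{construction}

\begin{proposition}\label{prop:norms}
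In Construction~\ref{con:M}, suppose that $A$ has finite degree $d$. Then $\mc L$ is finite if and only if $\mc M_1(\mc L),\dots,\mc M_d(\mc L)$ are finite.
\end{proposition}

\begin{proof}
Left idempotents of finite ideals are stable under tensor functors and tensor products. So the `only if' part follows from Lemma~\ref{lem:push}.

Conversely, suppose that the $\mc M_j(\mc L)$ are finite. Then so are the ideals
\[
\mc P_j=\Loc(FE^{[j]})=\Loc\bigl(F(\mc M_j(\mc L))\bigr)
\]
of $\mc S$, and $\mc S=\mc P_0\supseteq\mc P_1\supseteq\dots\supseteq\mc P_{d+1}=0$.

Fix $j\geq0$. The object $FE^{[j]}=A\otimes E^{[j]}$ is a module over $A^{\otimes(j+1)}$. We number the factors $0,\dots,j$, so that its structure as an object of $\mc S$ comes from the factor $0$. The idempotent $\delta=\prod_{a=1}^j(1-\sigma_{0a})$ gives a decomposition in $\mc S$:
\[
FE^{[j]}=N\oplus N',\qquad N=(1-\delta)FE^{[j]},\qquad N'=\delta FE^{[j]}=\epsilon_{j+1}(A\otimes E^{\otimes j}).
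\]
We claim that
\begin{enumerate}
\item[(a)] $N\in\mc L$;
\item[(b)] $\Loc(N')$ is a smashing ideal of $\mc S$;
\item[(c)] $e\otimes_AN'\in\mc L\cap\mc P_{j+1}$.
\end{enumerate}
For (a), note that $1-\delta$ is the sum of the orthogonal idempotents $\sigma_{0a}\prod_{1\le b<a}(1-\sigma_{0b})$ for $1\le a\le j$. So $N$ is a direct sum of summands of the modules $\sigma_{0a}(A\otimes E^{\otimes j})$. By \eqref{eq:sigma}, each of these modules is isomorphic to $e\otimes_AF(E^{\otimes(j-1)})$, which lies in $\mc L$.

For (b), note that $N'$ is a left idempotent over $A^{[j+1]}$, namely the tensor product of the extensions of $e$ along the factors $1,\dots,j$. Through the factor $0$, the ring $A^{[j+1]}$ is compact and separable in $\mc S$. So Lemma~\ref{lem:push} applies.

For (c), we have $U(e\otimes_AN')\cong\epsilon_{j+1}(E\otimes E^{\otimes j})=E^{[j+1]}$. Hence $e\otimes_AN'$ is a summand of $FE^{[j+1]}$. It lies in $\mc L$ because $e$ does.

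Now put $\mc L_j=\mc L\cap\mc P_j$. We prove that $\mc L_j$ is finite by descending induction, starting from $\mc L_{d+1}=0$. Suppose that $\mc L_{j+1}$ is finite and set
\[
\mc L'=\Loc(N')\vee\mc L_{j+1}.
\]
This ideal is smashing by (b). The ideal $\mc L_j\vee\mc L'$ is contained in $\mc P_j$, and it contains both $N$ and $N'$ by (a). So it equals $\mc P_j$. By (c), we have $e\otimes_A\mc L'\subseteq\mc L_{j+1}$. Every $x\in\mc L_j\cap\mc L'$ satisfies $x\cong e\otimes_Ax$, so $\mc L_j\cap\mc L'=\mc L_{j+1}$. By Lemma~\ref{lem:MV}, the ideal $\mc L_j$ is finite. For $j=0$ this is the assertion.
\end{proof}

\begin{theorem}\label{thm:telescope}
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree. If the telescope conjecture holds for $\mc T$, then it holds for $\mc S$. If $F$ is conservative, the converse holds as well.
\end{theorem}

\begin{proof}
If the telescope conjecture holds for $\mc T$, then all the smashing ideals $\mc M_j(\mc L)$ are finite, and Proposition~\ref{prop:norms} applies.

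The converse is a descent statement of a known kind (compare \cite{Lia26}), and we include its short proof. Let $e$ be a left idempotent of $\mc T$. Then $\Loc(Fe)$ is finite, so $\Loc(A\otimes e)$ is finite by Lemma~\ref{lem:push}. Write this ideal as $\ker(f_0\otimes-)$. Then $F(f_0\otimes e)=0$, so $f_0\otimes e=0$. Hence $\Loc(e)=\Loc(A\otimes e)$ is finite.
\end{proof}

\begin{example}
The theorem applies in the following situations, with no finiteness assumption on the rings involved.
\begin{enumerate}
\item[(a)] Let $H\le G$ be finite groups and $R$ a commutative ring $G$-spectrum. Restriction from $R$-modules to $\operatorname{Res}^G_HR$-modules is a finite separable extension \cite{BDS15} of degree at most $[G:H]$. So the telescope conjecture passes from $G$ to $H$.
\item[(b)] Let $R\to R'$ be a faithful Galois extension of commutative ring spectra with finite Galois group \cite{Rog08}. Then the telescope conjecture holds for $R$-modules if and only if it holds for $R'$-modules.
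\end{enumerate}
\end{example}

\begin{remark}
Finite degree is used to start the induction in Proposition~\ref{prop:norms}. We do not know whether the theorem holds for extensions of infinite degree.
\end{remark}

\section{Homological primes}\label{sec:hom}

\begin{recollection}\label{rec:hom}
Let $\mc T$ be a `big' tt-category. Its \emph{homological primes} are the maximal proper Serre $\otimes$-ideals in the abelian category of finitely presented additive presheaves on the homotopy category of $\mc T^c$. They form the set $\Spch(\mc T^c)$. Each prime $\mc H$ gives a monoidal homological functor $h_{\mc H}$ from $\mc T$ to a nonzero tensor abelian category, and a morphism $\eta_{\mc H}\colon\unit\to\kappa(\mc H)$ in $\mc T$. We use the following facts from \cite{BKS19,Bal20a,Bal20b}.
\begin{enumerate}
\item[(a)] Every object $h_{\mc H}(X)$ is flat, and $h_{\mc H}(\eta_{\mc H})$ is a monomorphism.
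\item[(b)] If $\mc H\ne\mc H'$, then $\kappa(\mc H)\otimes\kappa(\mc H')=0$.
\item[(c)] The formula $\pi_{\mc T}(\mc H)=\{x\in\mc T^c\mid h_{\mc H}(x)=0\}$ defines a natural surjection $\pi_{\mc T}\colon\Spch(\mc T^c)\to\Spc(\mc T^c)$.
\item[(d)] A tensor functor $F\colon\mc T\to\mc S$ with right adjoint $U$ induces a map $\varphi^{\mathrm h}_F\colon\Spch(\mc S^c)\to\Spch(\mc T^c)$. Let $\mc H=\varphi^{\mathrm h}_F(\mc G)$. For a morphism $f$ of $\mc T^c$ we have $h_{\mc H}(f)=0$ if and only if $h_{\mc G}(Ff)=0$. Moreover, $\kappa(\mc H)$ is a summand of $U\kappa(\mc G)$.
\end{enumerate}
By (a), the morphisms $\unit\to X$ that become monomorphisms under $h_{\mc H}$ are closed under tensor products. In particular, none of them is nilpotent. The \emph{steel condition} holds for $\mc T$ if $\pi_{\mc T}$ is bijective.
\end{recollection}

We first bound the extent to which the steel condition can fail to ascend.

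\begin{proposition}\label{prop:bound}
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree $d$. Every fibre of $\varphi_F^{\mathrm h}$ has at most $d$ points. Hence, if $\mc T$ satisfies the steel condition, every fibre of $\pi_{\mc S}$ has at most $d$ points.
\end{proposition}

\begin{proof}
Let $\mc G_1,\dots,\mc G_m$ be distinct primes over $\mc H$. The $A^{\otimes m}$-module
\[
X=U\kappa(\mc G_1)\otimes\dots\otimes U\kappa(\mc G_m)
\]
is nonzero, because its underlying object has the summand $\kappa(\mc H)^{\otimes m}\ne0$. By \eqref{eq:sigma} and Recollection~\ref{rec:hom}(b), we have $\sigma_{ab}X=0$ for all $a<b$. So $\epsilon_mX=X$, whence $A^{[m]}\ne0$ and $m\le d$. If $\pi_{\mc T}$ is injective, then each fibre of $\pi_{\mc S}$ lies in a fibre of $\varphi^{\mathrm h}_F$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\mc H\neq\mc H'$ be homological primes of $\mc T$. There is a morphism $f\colon\unit\to X$ in $\mc T^c$ such that $h_{\mc H}(f)$ is a monomorphism and $h_{\mc H'}(f)=0$.
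\end{lemma}

\begin{proof}
Write $\eta_{\mc H}$ as a filtered colimit of morphisms $f_i\colon\unit\to X_i$ with $X_i$ compact. Each $h_{\mc H}(f_i)$ is a monomorphism, since $\eta_{\mc H}$ factors through $f_i$. The colimit of the objects $X_i\otimes\kappa(\mc H')$ is zero and $\unit$ is compact. So $(X_i\otimes\eta_{\mc H'})\circ f_i=0$ for some $i$. As $h_{\mc H'}(X_i\otimes\eta_{\mc H'})$ is a monomorphism, we get $h_{\mc H'}(f_i)=0$.
\end{proof}

\begin{definition}
We call a nonzero 2-ring \emph{pointlike} if every morphism $\unit\to X$ is nilpotent or a split monomorphism.
\end{definition}

\begin{lemma}\label{lem:cover}
Let $\mc F$ be a pointlike 2-ring.
\begin{enumerate}
\item[(a)] $\mc F$ has a unique homological prime $\mc H_{\mc F}$, and $h_{\mc H_{\mc F}}(X)\ne0$ for every nonzero $X\in\mc F$.
\item[(b)] Let $F_1,\dots,F_n\colon\mc K\to\mc F$ be tensor functors from a 2-ring. Suppose that a morphism $f\colon\unit\to X$ of $\mc K$ is nilpotent whenever all $F_i(f)$ are. Then every homological prime of $\mc K$ is one of the $\mc H_i=\varphi^{\mathrm h}_{F_i}(\mc H_{\mc F})$.
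\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is at least one prime because $\mc F\neq0$. If there were two, Lemma~\ref{lem:separate} would give a morphism that is neither nilpotent nor split. Now let $X\ne0$ and let $c\colon\unit\to X^\vee\otimes X$ be the coevaluation. Each $X\otimes c^{\otimes n}$ is a split monomorphism, so $c$ is not nilpotent. Thus $c$ is split, and $h_{\mc H_{\mc F}}(X)\neq0$.

(b) Suppose that $\mc H$ differs from all the $\mc H_i$. Apply Lemma~\ref{lem:separate} to each pair $(\mc H,\mc H_i)$, and let $f$ be the tensor product of the resulting morphisms. Then $h_{\mc H}(f)$ is a monomorphism, so $f$ is not nilpotent. On the other hand, $h_{\mc H_{\mc F}}(F_if)=0$ for all $i$. So no $F_i(f)$ is split, and all of them are nilpotent. This contradicts the hypothesis.
\end{proof}

Our coefficients will be a pointlike 2-ring containing an object that absorbs the unit.

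\begin{proposition}\label{prop:coeff}
There is a $\mathbb Q$-linear pointlike 2-ring $\mc F$ with an object $W$ such that
\begin{equation}\label{eq:W}
W\cong W\oplus\unit\oplus W.
\end{equation}
\end{proposition}

\begin{proof}
We first find a nonzero $\mathbb Q$-linear 2-ring containing such an object. A constructible function on a real semialgebraic set is a finite $\mathbb Q$-linear combination of indicator functions of semialgebraic subsets. Such functions can be integrated against the additive Euler characteristic $\chi$, which gives an open $n$-cell the value $(-1)^n$. Integration along the fibres of a projection preserves constructibility and satisfies Fubini's theorem; see \cite{Vir88} and \cite[Chapter~4]{vdD98}.

We therefore get a $\mathbb Q$-linear category whose objects are the semialgebraic sets and whose morphisms $X\to Y$ are the constructible functions on $X\times Y$. Composition is
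\[
(\psi\circ\phi)(x,z)=\int_Y\phi(x,y)\,\psi(y,z)\,d\chi(y).
\]
Semialgebraic bijections give isomorphisms, disjoint union is the direct sum, and cartesian product is a symmetric monoidal structure. Every object is self-dual, with evaluation and coevaluation given by the indicator function of the diagonal. The unit is the point, with endomorphism ring $\mathbb Q$. The open interval $W$ satisfies \eqref{eq:W}, because
\[
(0,2)=(0,1)\sqcup\{1\}\sqcup(1,2);
\]
this is Schanuel's equation \cite{Sch91}. Bounded complexes over this additive category form, after idempotent completion, a nonzero $\mathbb Q$-linear 2-ring $\mc K_0$.

Next, let $\mc K$ be any $\mathbb Q$-linear 2-ring and let $f\colon\unit\to X$ be a morphism that is not nilpotent. Consider the ring
\[
B=\Sym(X)\otimes_{\Sym(\unit)}\unit
\]
in $\Ind(\mc K)$, where $\Sym(\unit)=\unit[t]$ maps to $\Sym(X)$ by $t\mapsto f$ and to $\unit$ by $t\mapsto1$. Its underlying object is the cone of $f-1$ on $\Sym(X)$, that is, the colimit of
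\[
\unit\xrightarrow{f}X\xrightarrow{f}\Sym^2X\xrightarrow{f}\cdots.
\]
If $B=0$, then by compactness $f^{\otimes n}$ maps to zero in
\[
\Hom(\unit,\Sym^nX)=\Hom(\unit,X^{\otimes n})_{\mathfrak S_n}
\]
for some $n$. But $f^{\otimes n}$ is $\mathfrak S_n$-invariant, and over $\mathbb Q$ invariants inject into coinvariants. Hence $B\ne0$. The map $X\to B$ induces a retraction of $B\otimes f$. Thus compact $B$-modules form a nonzero 2-ring under $\mc K$ in which $f$ is split.

Now well-order a set of representatives of the morphisms $\unit\to X$ of $\mc K_0$ and treat them in turn. If the image of the current morphism is not nilpotent, apply the preceding construction; otherwise do nothing. At limit stages take filtered colimits. These are nonzero 2-rings, since $\Hom(\unit,\unit)$ commutes with filtered colimits. We obtain $\mc K_0\to\mc K_1\neq0$, under which every morphism $\unit\to X$ becomes nilpotent or split.

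Repeat this to get $\mc K_1\to\mc K_2\to\cdots$, and let $\mc F$ be the colimit. Every morphism $\unit\to X$ of $\mc F$ comes from some $\mc K_n$, so $\mc F$ is pointlike. The image of $W$ satisfies \eqref{eq:W}.
\end{proof}

\section{A counterexample to ascent of the steel condition}\label{sec:glue}

Throughout this section, $\mc F$ and $W$ are as in Proposition~\ref{prop:coeff}.

\begin{recollection}\label{rec:fil}
Let $\Fil(\mc F)$ be the category of diagrams
\[
M=(\cdots\to M^{n+1}\to M^n\to\cdots)
\]
in $\mc F$ such that $M^n=0$ for $n\gg0$ and the transition maps are isomorphisms for $n\ll0$. It is a 2-ring under Day convolution. There are tensor functors $\un,\gr\colon\Fil(\mc F)\to\mc F$ given by
\[
\un(M)=M^n\ \ (n\ll0),\qquad \gr(M)=\bigoplus_n\cone(M^{n+1}\to M^n);
\]
see \cite[Section~3]{Lur15}. If $\gr(M)=0$, then $M=0$.

For $X\in\mc F$, let $X(n)$ be the diagram that equals $X$ in degrees $\le n$ and zero above. Then $\Hom(\unit(n),M)=\Hom(\unit,M^n)$, and $\unit(n)$ is invertible. The canonical map $\tau\colon\unit\to\unit(1)$ satisfies $\un(\tau)=\mathrm{id}$ and $\gr(\tau)=0$.
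\end{recollection}

\begin{lemma}\label{lem:fil}
If $f\colon\unit\to M$ in $\Fil(\mc F)$ satisfies $\un(f)=0$ and $\gr(f)=0$, then $f$ is nilpotent.
\end{lemma}

\begin{proof}
Regard $f$ as a morphism $\unit\to M^0$. Since $\gr(f)=0$, it lifts to $M^1$, so $f$ factors through $\tau$. Since $\un(f)=0$, the composite $\unit\to M^0\to M^{-n}$ vanishes for some $n\geq0$, which says that $f\otimes\tau^{\otimes n}=0$. As $f^{\otimes(n+1)}$ factors through $f\otimes\tau^{\otimes n}$, it is zero.
\end{proof}

The next lemma is the only place where $W$ is used. Put
\[
H=\unit\oplus W,\qquad K=H\oplus\Sigma H,
\]
and let $\iota\colon\unit\to K$ be the inclusion of the first summand of $H$. Write $\mc F_{\unit/}$ for the category of objects under $\unit$.

\begin{lemma}\label{lem:edges}
For all $a,b\in\{0,\iota\}$ there is a morphism $f\colon\unit\to M$ in $\Fil(\mc F)$ with isomorphisms in $\mc F_{\unit/}$
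\[
(\un M,\un f)\cong(K,a)\qquad\text{and}\qquad(\gr M,\gr f)\cong(K,b).
\]
\end{lemma}

\begin{proof}
If $a=b$, take $M=K(0)$ and $f=a$. If $(a,b)=(\iota,0)$, take $M=K(1)$ and $f=\iota\otimes\tau$.

Suppose that $(a,b)=(0,\iota)$. Let $c\colon\unit\to C$ be the map to the cone of $\unit(-1)\to\unit$. Then $\un C=0$ and $\gr C\cong\unit\oplus\Sigma\unit$, with $\gr(c)$ the first inclusion. Set
\[
M=K(0)\oplus\bigl(H(0)\otimes C\bigr).
\]
Let $f$ be zero in the first component, and the tensor product of $\unit\to H(0)$ with $c$ in the second. Then $(\un M,\un f)\cong(K,0)$ and $(\gr M,\gr f)\cong(K\oplus K,(0,\iota))$.

By \eqref{eq:W} we have $W\oplus H\cong W$, and hence $H\oplus H\cong H$. Splitting off the image of $(0,\iota)$, we obtain
\[
K\oplus K\cong\unit\oplus(W\oplus H)\oplus\Sigma(H\oplus H)\cong\unit\oplus W\oplus\Sigma H=K.
\]
This isomorphism carries $(0,\iota)$ to $\iota$.
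\end{proof}

\begin{construction}\label{con:Z}
Let $\Gamma$ be a finite quiver with vertex set $\Gamma_0\neq\varnothing$, arrow set $\Gamma_1$, and source and target maps $s,t$. Define $\mc Z(\Gamma)$ to be the pullback of symmetric monoidal $\infty$-categories
\[
\prod_{\Gamma_1}\Fil(\mc F)\xrightarrow{\ (\un,\gr)\ }\prod_{\Gamma_1}(\mc F\times\mc F)\xleftarrow{\ (s^*,t^*)\ }\prod_{\Gamma_0}\mc F.
\]
An object $x$ consists of objects $x_v\in\mc F$ for the vertices, objects $x_\alpha\in\Fil(\mc F)$ for the arrows, and isomorphisms
\[
\un(x_\alpha)\cong x_{s(\alpha)},\qquad\gr(x_\alpha)\cong x_{t(\alpha)}.
\]
Limits preserve stability and idempotent completeness, and dualisability in a limit is detected on components \cite[Proposition~4.6.1.11]{Lur17}. So $\mc Z(\Gamma)$ is a $\mathbb Q$-linear 2-ring. Let $\mc H_v\in\Spch(\mc Z(\Gamma))$ be the image of $\mc H_{\mc F}$ under the map induced by the tensor functor $x\mapsto x_v$.
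\end{construction}

\begin{proposition}\label{prop:spectra}
The map $v\mapsto\mc H_v$ is a bijection $\Gamma_0\to\Spch(\mc Z(\Gamma))$. If there is a directed path from every vertex to every other vertex, then $\Spc(\mc Z(\Gamma))$ is a single point.
\end{proposition}

\begin{proof}
For surjectivity, we check the hypothesis of Lemma~\ref{lem:cover}(b). Let $f\colon\unit\to x$ be a morphism with all $f_v$ nilpotent. After replacing $f$ by a tensor power, we may assume that all $f_v$ are zero. Then all $f_\alpha$ are nilpotent by Lemma~\ref{lem:fil}, so we may assume that they are zero too.

Mapping spaces in a pullback are pullbacks. This gives an exact sequence
\[
\prod_{\alpha}\pi_1\Map(\unit,x_{s(\alpha)}\oplus x_{t(\alpha)})\xrightarrow{\ \partial\ }\Hom(\unit,x)\to\prod_v\Hom(\unit,x_v)\times\prod_\alpha\Hom(\unit,x_\alpha),
\]
natural in $x$. Thus $f=\partial(u)$ for some $u$. The morphism $x\otimes f\colon x\to x\otimes x$ is zero at every vertex, so it acts as zero on the left-hand term. By naturality,
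\[
f^{\otimes2}=(x\otimes f)\circ\partial(u)=0.
\]

For injectivity, fix a vertex $v$. Put $f_v=\iota\colon\unit\to K$, and $f_w=0\colon\unit\to K$ for $w\ne v$. For each arrow $\alpha$, choose $f_\alpha$ and the two isomorphisms by Lemma~\ref{lem:edges}, with $(a,b)=(f_{s(\alpha)},f_{t(\alpha)})$. The category $\mc Z(\Gamma)_{\unit/}$ is the pullback of the corresponding categories of objects under $\unit$. So these data define a morphism $f\colon\unit\to x$ in $\mc Z(\Gamma)$. We have $h_{\mc H_v}(f)\ne0$ because $\iota$ is split, whereas $h_{\mc H_w}(f)=0$ for $w\neq v$. Hence $\mc H_v\ne\mc H_w$.

By Recollection~\ref{rec:hom}(c) and Lemma~\ref{lem:cover}(a), every point of $\Spc(\mc Z(\Gamma))$ is one of the ideals $\mc Q_v=\{x\mid x_v=0\}$. If $x_{t(\alpha)}=0$, then $\gr(x_\alpha)=0$, so $x_\alpha=0$ and $x_{s(\alpha)}=0$. Thus $\mc Q_{t(\alpha)}\subseteq\mc Q_{s(\alpha)}$ for every arrow. Under the stated hypothesis on paths, all the $\mc Q_v$ coincide.
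\end{proof}

A morphism of finite quivers $q\colon\Gamma'\to\Gamma$ is a \emph{covering} if, for every arrow $\alpha$ of $\Gamma$, the source and target maps restrict to bijections
\[
q^{-1}(\alpha)\to q^{-1}(s(\alpha))\qquad\text{and}\qquad q^{-1}(\alpha)\to q^{-1}(t(\alpha)).
\]
It is a \emph{$G$-covering} if a group $G$ acts on $\Gamma'$ over $\Gamma$, simply transitively on every fibre.

\begin{lemma}\label{lem:covering}
Let $q\colon\Gamma'\to\Gamma$ be a $G$-covering. Then $q^*\colon\Ind\mc Z(\Gamma)\to\Ind\mc Z(\Gamma')$ is a $G$-Galois extension.
\end{lemma}

\begin{proof}
For a finite set $Q$ and a 2-ring $\mc K$, the ring $\unit^Q$ has module category $\mc K^Q$. Its formation is functorial in $Q$ and commutes with tensor functors. So any finite covering $r\colon\Delta\to\Gamma$ defines a ring $A_\Delta$ in $\mc Z(\Gamma)$. Its components are $\unit^{r^{-1}(v)}$ and $\unit^{r^{-1}(\alpha)}$, glued along the given bijections. Checking on components, we see that $\Delta\mapsto A_\Delta$ sends disjoint unions to products, and fibre products over $\Gamma$ to tensor products.

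Put $A=A_{\Gamma'}$, with its $G$-action. The covering $\Gamma'\times_\Gamma\Gamma'$ is the disjoint union of the graphs of the elements of $G$, one of which is the diagonal. Hence $A\otimes A\cong\prod_GA$, with the multiplication as one of the projections. In particular, $A$ is separable. The categorical dimension of $A$ is $|G|$ in every component, so it is an invertible endomorphism of $\unit$. Therefore $\unit$ is a summand of $A^\vee\otimes A$, and $A\otimes-$ is conservative on $\Ind\mc Z(\Gamma)$.

Module categories commute with pullbacks, so $\Mod_A(\mc Z(\Gamma))\simeq\mc Z(\Gamma')$, and extension of scalars corresponds to $q^*$. By Recollection~\ref{rec:sep}, $\Mod_A(\mc Z(\Gamma))$ is the subcategory of compact objects of $\Mod_A(\Ind\mc Z(\Gamma))$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:steel}
For every finite group $G$ there is a $G$-Galois extension $\mc T\to\mc S$ of $\mathbb Q$-linear `big' tt-categories such that each of $\Spch(\mc T^c)$, $\Spc(\mc T^c)$ and $\Spc(\mc S^c)$ is a single point, while $\Spch(\mc S^c)$ has exactly $|G|$ points.
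\end{theorem}

\begin{proof}
Choose generators $g_1,\dots,g_r$ of $G$. Let $\Gamma$ be the quiver with one vertex and $r$ loops. Let $\Gamma'$ be the Cayley quiver, with vertex set $G$ and one arrow $g\to gg_i$ for each pair $(g,i)$. Left multiplication makes $\Gamma'\to\Gamma$ a $G$-covering. By Lemma~\ref{lem:covering},
\[
\mc T=\Ind\mc Z(\Gamma)\longrightarrow\mc S=\Ind\mc Z(\Gamma')
\]
is a $G$-Galois extension. Since $G$ is finite, the $g_i$ generate it as a monoid. So there is a directed path between any two vertices of $\Gamma'$, in either direction. Now apply Proposition~\ref{prop:spectra} to $\Gamma$ and to $\Gamma'$.
\end{proof}

\begin{remark}
Taking $G$ cyclic of order $d$ shows that the bound of Proposition~\ref{prop:bound} is attained in every degree. A single base $\mc T$ works for all $d$, namely the one given by the quiver with one loop.
\end{remark}

\begin{remark}
The example can also be read as a failure of Hensel's lemma. Evaluation at the vertex, $\mc T^c\to\mc F$, detects nilpotence and induces bijections on both spectra. It sends the separable ring $A$ to the split ring $\unit^G$. Yet $A$ has no nontrivial idempotent, because $\Spc(\mc S^c)$ is a point.
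\end{remark}

\end{document}
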